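\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{dfintro}[thmintro]{Definition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\KK}{\mathbb K}
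\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ex}{^{\mathrm{ex}}}
\newcommand{\pc}{_{\mathrm{pc}}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Pro}{\mathbf{Pro}}
\newcommand{\Tate}{\mathbf{Tate}}
\newcommand{\Latt}{\mathbf{Latt}}
\newcommand{\Perf}{\mathbf{Perf}}
\DeclareMathOperator{\Fct}{Fct}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Delooping K-theory by the universal property of Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hennion proved that passing to Tate objects in a stable $(\infty,1)$-category suspends its non-connective K-theory. We give a short proof. The universal property of Tate objects turns out to hold without one of its two continuity hypotheses, and the equivalence of Verdier quotients behind the delooping is then the special case in which one of the functors is zero. We also recover the results on lattices and determinants.
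\end{abstract}
{\bf AMS class:} 18F25, 19D35

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The space of Laurent series $k(\!(t)\!)$ is built from a limit of finite dimensional spaces, $k[\![t]\!]$, and a colimit of such spaces, $k(\!(t)\!)/k[\![t]\!]$. Tate objects are obtained in the same way from the objects of a more general category. For exact categories we refer to Bräunling, Gröchenig and Wolfson \cite{bgw}. The stable theory is due to Hennion \cite{hen}, whose definition we recall.

\begin{dfintro}\label{dfintro}
Let $\Cc$ be a stable and idempotent complete $(\infty,1)$-category. An object of $\Pro\,\Ind(\Cc)$ is an elementary Tate object if it belongs to the stable subcategory generated by $\Ind(\Cc)$ and $\Pro(\Cc)$. The retracts of elementary Tate objects form the category $\Tate(\Cc)$.
\end{dfintro}

Our goal is a simpler proof of the delooping theorem \cite[Theorem 4]{hen}.

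\begin{thmintro}[Hennion; see Corollary \ref{deloop}]\label{introK}
For every stable and idempotent complete $(\infty,1)$-category $\Cc$, there is a natural equivalence of non-connective K-theory spectra
\[
\KK(\Tate(\Cc)) \simeq \Sigma\KK(\Cc).
\]
\end{thmintro}

As in Saito's proof for exact categories \cite{saito}, localisation and the Eilenberg swindle reduce this to showing that
\begin{equation}\label{quot}
\Ind(\Cc)/\Cc \longrightarrow \Tate(\Cc)/\Pro(\Cc)
\end{equation}
is an equivalence. This is where the work lies. In \cite{hen} it is done by ind-completing the six categories involved, comparing the resulting adjunctions, and proving separately that one functor is fully faithful and that its adjoint is conservative. We will read it off from the following statement.

\begin{thmintro}[see Theorem \ref{univ}]\label{introuniv}
Consider a commutative square of exact functors
\[
\xymatrix{
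\Cc \ar[r] \ar[d] & \Ind(\Cc) \ar[d]^f \\ \Pro(\Cc) \ar[r]_-g & \Dd
}
\]
with $\Dd$ stable and idempotent complete. If $g$ preserves cofiltered limits, then the space of exact functors $\Tate(\Cc) \to \Dd$ extending the square is contractible.
\end{thmintro}

For $g=0$, this says that the two sides of \eqref{quot} have the same exact functors to $\Dd$. Hence \eqref{quot} is an equivalence, and we never have to describe an object or a morphism of either quotient.

Theorem \ref{introuniv} is \cite[Theorem 2]{hen} with the assumption that $f$ preserves filtered colimits removed. Removing it is essential, since together with $g=0$ it would force $f=0$. The proof is short: the extension is the right Kan extension of $f$, and both its existence and its uniqueness are checked on ind-objects and on pro-objects.

The whole proof of Theorem \ref{introK} consists of Lemma \ref{kan}, Theorem \ref{univ} and Section \ref{secK}. Its inputs are the basic properties of pro-categories and the localisation theorem for $\KK$. Lattices play no part in it. They too can be treated briefly, and we include a proof of \cite[Theorem 3]{hen} which needs no strictification of diagrams.

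\begin{thmintro}[Hennion; see Proposition \ref{exist} and Theorem \ref{latt}]\label{introlatt}
Suppose that $\Cc$ is small. Every elementary Tate object $X$ has a lattice, that is, an exact sequence $X^p \to X \to X^i$ with $X^p \in \Pro(\Cc)$ and $X^i \in \Ind(\Cc)$. The category of lattices of $X$ is small, filtered and cofiltered. Over this category, $X$ is the limit of the $X^i$ in $\Pro\,\Ind(\Cc)$ and the colimit of the $X^p$ in $\Ind\,\Pro(\Cc)$.
\end{thmintro}

\paragraph*{Applications:}
The proof of Theorem \ref{introK} works for every localising invariant. In the last section we recall how the theorem produces the determinantal class of a Tate complex. That deduction is Hennion's, and we claim no improvement on it.

\paragraph*{Related work:}
Hennion attributes the universal property to a discussion with Gröchenig. The idea of using a right Kan extension from $\Ind(\Cc)$ to $\Pro\,\Ind(\Cc)$ comes from his proof of it. There it is applied to the union of $\Ind(\Cc)$ and $\Pro(\Cc)$, and a stable envelope is taken afterwards. What we add is the direct argument on all of $\Tate(\Cc)$, with no condition on $f$, and the observation that this contains the delooping theorem.

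Antieau, Gepner and Heller \cite[2.30--2.33]{agh} place \eqref{quot} within a general criterion for excisive squares. Another route goes through the Verdier projection from lattices to Tate objects, whose kernel is $\Cc$; see \cite[Appendix A]{nine2} and \cite[Remark 6.6]{efimov}, and \cite{nine4} for its use in hermitian K-theory. In \cite[\S 6]{efimov} the right-hand side of \eqref{quot} is viewed as the category of constant pro-objects in the Calkin category, which is closely related to our Kan extension (Remark \ref{inverse}). Finally, the factorisation property of Lemma \ref{factor} is classical in triangulated categories, where it goes back to Verdier. Jørgensen and Kato \cite{jk} show that it governs categories of extensions, and our Proposition \ref{exist} is an instance of their criterion. Combined with the calculus of fractions, it would give yet another approach to \eqref{quot}.

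\section{Preliminaries}

We collect here what we need from \cite{htt,ha}, and prove one lemma.

\paragraph*{Notations:}
As in \cite{hen}, we work with universes $\UU \in \VV$. The word category means $(\infty,1)$-category, and $\Ss$ is the category of $\VV$-small spaces.
\begin{itemize}
\item A subcategory is \emph{thick} if it is full, stable and closed under retracts.
\item A functor is \emph{pro-continuous} if it preserves $\UU$-small cofiltered limits.
\item For a $\VV$-small stable category $\Aa$, we set $\Pro^\VV(\Aa) = \Fct^{\mathrm{lex}}(\Aa,\Ss)\op$, where lex means preserving finite limits. The closure of $\Aa$ in $\Pro^\VV(\Aa)$ under $\UU$-small cofiltered limits is denoted by $\Pro(\Aa)$. The categories $\Ind^\VV(\Aa)$ and $\Ind(\Aa)$ are defined dually.
\end{itemize}

The next statement is standard; see \cite[\S 5.1.3, \S 5.1.5, \S 5.3.5, 5.3.6.2, 5.5.1.1]{htt} and \cite[1.1.3.6]{ha}. For the size conditions, note that $\Ind(\Aa)$ is the category of $\kappa$-compact objects of $\Ind^\VV(\Aa)$, where $\kappa$ is the cardinal of $\UU$.

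\begin{thm}[Lurie]\label{lurie}
Let $\Aa$ be a $\VV$-small stable category.
\begin{enumerate}
\item The category $\Pro^\VV(\Aa)$ is stable and has $\VV$-small limits and colimits. The Yoneda embedding $\Aa \to \Pro^\VV(\Aa)$ is exact and preserves the colimits that exist in $\Aa$. For $a \in \Aa$ we have $\Map(H,a) \simeq H(a)$, and $\Map(-,a)$ sends cofiltered limits to colimits.
\item Every $X \in \Pro^\VV(\Aa)$ is the limit of its canonical diagram $\Aa_{X/} \to \Aa$.
\item The subcategory $\Pro(\Aa)$ is $\VV$-small, thick and closed under $\UU$-small limits. If $\Ee$ has $\UU$-small cofiltered limits, restriction is an equivalence from pro-continuous functors $\Pro(\Aa) \to \Ee$ to functors $\Aa \to \Ee$.
\item A fully faithful exact functor $\Aa \to \Bb$ induces a fully faithful, exact and pro-continuous functor $\Pro(\Aa) \to \Pro(\Bb)$.
\end{enumerate}
\end{thm}

For a $\VV$-small stable category $\Dd$, we abbreviate $\widehat\Dd = \Ind^\VV(\Dd) = \Fct^{\mathrm{lex}}(\Dd\op,\Ss)$. This stable category has $\VV$-small limits, and they are detected by the functors $\Map(d,-)$ for $d \in \Dd$. The inclusion $\Dd \subset \widehat\Dd$ preserves the limits that exist in $\Dd$. Its image is thick when $\Dd$ is idempotent complete.

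Every functor $f \colon \Aa \to \Dd$ therefore has a right Kan extension
\[
R_f \colon \Pro^\VV(\Aa) \to \widehat\Dd, \qquad R_f(X) = \lim_{(X \to a) \in \Aa_{X/}} f(a),
\]
with $R_f|_\Aa \simeq f$. The same formula gives the right Kan extension to any intermediate full subcategory, and right Kan extension is right adjoint to restriction \cite[\S 4.3.2]{htt}.

\begin{lem}\label{kan}
If $f$ is exact, then $R_f$ preserves $\VV$-small limits. In particular, it is exact and pro-continuous.
\end{lem}

\begin{proof}
Fix $d \in \Dd$. The functor $\Map(d,f(-)) \colon \Aa \to \Ss$ is left exact, so it is an object $H$ of $\Pro^\VV(\Aa)$. By Theorem \ref{lurie} (i) and (ii), we have
\[
\Map(d,R_f(X)) \simeq \lim_{X \to a} \Map(d,f(a)) \simeq \lim_{X \to a} \Map(H,a) \simeq \Map(H,X),
\]
naturally in $X$. The right-hand side preserves limits in $X$.
\end{proof}

\section{Tate objects}

From now on $\Cc$ is a $\VV$-small, stable and idempotent complete category, and we write
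\[
\Ii = \Ind(\Cc), \qquad \Pp = \Pro(\Cc), \qquad \Tt = \Tate(\Cc).
\]
We regard $\Ii$ and $\Pp$ as full subcategories of $\Pro(\Ii)$, the second by Theorem \ref{lurie} (iv). By Definition \ref{dfintro}, $\Tt$ is the smallest thick subcategory of $\Pro(\Ii)$ containing them. All three categories are $\VV$-small and idempotent complete, and $\Pp \to \Tt$ is pro-continuous.

Let $\Fct\ex$ denote categories of exact functors. The subscript pc will mean that we keep only the functors whose restriction to $\Pp$ is pro-continuous.

\begin{thm}\label{univ}
For every $\VV$-small, stable and idempotent complete category $\Dd$, the restriction functor
\[
\rho \colon \Fct\ex\pc(\Tt,\Dd) \longrightarrow \Fct\ex(\Ii,\Dd) \times_{\Fct\ex(\Cc,\Dd)} \Fct\ex\pc(\Pp,\Dd)
\]
is an equivalence. Moreover, the restriction $\Fct\ex\pc(\Tt,\Dd) \to \Fct\ex(\Ii,\Dd)$ is fully faithful.
\end{thm}

\begin{proof}
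We view all functors as taking values in $\widehat\Dd$, which does not affect pro-continuity. By Theorem \ref{lurie} (iii),
\begin{equation}\tag{$*$}
\text{restriction to $\Cc$ is fully faithful on pro-continuous functors $\Pp \to \widehat\Dd$.}
\end{equation}
For an exact $f \colon \Ii \to \Dd$, we write $R_f$ for its right Kan extension to $\Tt$. By Lemma \ref{kan}, it is exact and its restriction to $\Pp$ is pro-continuous.

\emph{Essential surjectivity.} Let $(f,g,\alpha \colon f|_\Cc \simeq g|_\Cc)$ be an object of the fibre product. By $(*)$, $\alpha$ extends to an equivalence $R_f|_\Pp \simeq g$. The objects that $R_f$ sends into $\Dd$ thus form a thick subcategory containing $\Ii$ and $\Pp$, which must be $\Tt$. So $R_f$ is a preimage of $(f,g,\alpha)$.

\emph{Full faithfulness.} Let $F \in \Fct\ex\pc(\Tt,\Dd)$ and $f = F|_\Ii$. The unit $F \to R_f$ is invertible on $\Ii$, hence on $\Cc$, hence on $\Pp$ by $(*)$. The objects on which it is invertible form a thick subcategory, so $F \simeq R_f$. By adjunction,
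\[
\Map(F',F) \simeq \Map(F'|_\Ii,F|_\Ii)
\]
for every $F' \colon \Tt \to \Dd$. This is the last assertion. The projection of the fibre product to $\Fct\ex(\Ii,\Dd)$ is also fully faithful, by $(*)$. Hence so is $\rho$.
\end{proof}

The fibres of $\rho$ are the spaces of extensions in Theorem \ref{introuniv}, which is therefore proved. The following consequence, also found in \cite{hen}, is needed only for the last formula of Theorem \ref{introlatt}.

\begin{cor}\label{sym}
Let $\Tt'$ be the thick subcategory of $\Ind(\Pp)$ generated by $\Ii$ and $\Pp$. There is an equivalence $\Phi \colon \Tt \simeq \Tt'$ compatible with the inclusions of $\Ii$ and $\Pp$.
\end{cor}

\begin{proof}
The inclusion $\Ii \to \Tt$ preserves filtered colimits by Theorem \ref{lurie} (i). Dually, $\Pp \to \Tt'$ is pro-continuous. Since $\Tt' = \Tate(\Cc\op)\op$, Theorem \ref{univ} and its dual give exact functors $\Tt \to \Tt'$ and $\Tt' \to \Tt$ compatible with the inclusions. By the last assertion of the theorem and its dual, both composites are equivalent to the identity.
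\end{proof}

\section{Lattices}

This section proves Theorem \ref{introlatt} and is not used later. Here, and only here, we assume that $\Cc$ is $\UU$-small. Then $\Pro(\Ii)$ has $\UU$-small mapping spaces.

\begin{df}
For $X \in \Pro(\Ii)$, let $\Latt(X)$ be the category of exact sequences $X^p \to X \to X^i$ with $X^p \in \Pp$ and $X^i \in \Ii$. Morphisms are the identity on $X$.
\end{df}

An exact sequence is determined by either of its arrows. So $\Latt(X)$ is a full subcategory both of $\Pp_{/X}$ and of $\Ii_{X/}$.

\begin{lem}\label{factor}
Every map from an object of $\Pp$ to an object of $\Ii$ factors through an object of $\Cc$. In particular $\Pp \cap \Ii = \Cc$.
\end{lem}

\begin{proof}
If $p = \lim c_k$ is a cofiltered limit of objects of $\Cc$ and $y \in \Ii$, then $\Map(p,y) \simeq \colim \Map(c_k,y)$. Applied to an identity map, this shows that an object of $\Pp \cap \Ii$ is a retract of an object of $\Cc$.
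\end{proof}

\begin{lem}\label{refine}
Suppose that $X$ has a lattice. Then every object of $\Ii_{X/}$ receives a map from an object of $\Latt(X)$, and every object of $\Pp_{/X}$ maps to an object of $\Latt(X)$.
\end{lem}

\begin{proof}
Fix a lattice $X^p \to X \to X^i$. Given $u \colon X \to y$ with $y \in \Ii$, factor $X^p \to y$ through some $c \in \Cc$, and let $p \in \Pp$ be the fibre of $X^p \to c$. The exact sequence $c \to X/p \to X^i$ shows that $p \to X \to X/p$ is a lattice. As $u$ vanishes on $p$, it factors through $X/p$.

Given $v \colon q \to X$ with $q \in \Pp$, factor $q \to X^i$ through some $c \in \Cc$, and let $p$ be the fibre of $X \to X^i/c$. The exact sequence $X^p \to p \to c$ shows that $p \to X \to X^i/c$ is a lattice. As $q \to X^i/c$ vanishes, $v$ lifts to $p$.
\end{proof}

\begin{prop}\label{exist}
Every elementary Tate object has a lattice.
\end{prop}

\begin{proof}
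The objects with a lattice include those of $\Ii$ and $\Pp$, and are closed under shifts. It remains to see that they are closed under fibres. Let $X \to Y$ be a map between two of them, and choose a lattice of $Y$. By Lemma \ref{refine}, the map $X \to Y^i$ factors through $X^i$ for some lattice of $X$. We obtain a map from the exact sequence $X^p \to X \to X^i$ to $Y^p \to Y \to Y^i$. Its termwise fibre is a lattice of the fibre of $X \to Y$.
\end{proof}

\begin{thm}\label{latt}
Let $X$ be an elementary Tate object. The category $\Latt(X)$ is essentially $\UU$-small, filtered and cofiltered, and
\[
X \simeq \lim_{\Latt(X)} X^i \ \text{ in } \Pro(\Ii), \qquad \Phi(X) \simeq \colim_{\Latt(X)} X^p \ \text{ in } \Ind(\Pp).
\]
\end{thm}

\begin{proof}
Let $J_0$ be a full subcategory of a filtered category $J$, and suppose that every object of $J$ maps to an object of $J_0$. Then $J_0$ is filtered: take a cocone in $J$ and map its vertex into $J_0$. For the same reason each $(J_0)_{j/} \subset J_{j/}$ is filtered, hence weakly contractible. So $J_0$ is cofinal in $J$ by \cite[4.1.3.1]{htt}.

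Now $\Pp_{/X}$ has finite colimits and $\Ii_{X/}$ has finite limits, so the first is filtered and the second is cofiltered. By Lemma \ref{refine} and Proposition \ref{exist}, the preceding remark and its dual apply. Thus $\Latt(X)$ is filtered and cofinal in $\Pp_{/X}$, and it is cofiltered and coinitial in $\Ii_{X/}$. Theorem \ref{lurie} (ii) gives the first formula in $\Pro^\VV(\Ii)$. Its dual gives the second in $\Ind^\VV(\Pp)$, because $\Phi$ identifies $\Pp_{/X}$ with $\Pp_{/\Phi(X)}$. Both formulae then hold in the stated full subcategories.

It remains to bound the number of lattices. For a morphism of lattices $X_1^\bullet \to X_2^\bullet$, the cofibre $c$ of $X_1^p \to X_2^p$ is also the fibre of $X_1^i \to X_2^i$. It lies in $\Cc$ by Lemma \ref{factor}. We recover $X_1^\bullet$ from $X_2^\bullet$ and the map $X_2^p \to c$, and we recover $X_2^\bullet$ from $X_1^\bullet$ and the map $c \to X_1^i$. So, up to equivalence, only a $\UU$-small set of lattices map to or from a given one. Any two lattices map to a common third, and therefore $\Latt(X)$ is essentially $\UU$-small.
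\end{proof}

\section{K-theory}\label{secK}

We return to a $\VV$-small category $\Cc$ and prove Theorem \ref{introK}.

\begin{df}
Let $\Aa \subset \Bb$ be a fully faithful exact functor of $\VV$-small, stable and idempotent complete categories. The Verdier quotient $\Bb/\Aa$ is its cofibre among such categories \cite[\S 5]{bgt}. In other words, for $\Dd$ stable and idempotent complete, the space of exact functors $\Bb/\Aa \to \Dd$ is the space of exact functors $\Bb \to \Dd$ that vanish on $\Aa$.
\end{df}

\begin{prop}\label{quotients}
The canonical functor $\Ii/\Cc \to \Tt/\Pp$ is an equivalence.
\end{prop}

\begin{proof}
The zero functor $\Pp \to \Dd$ is pro-continuous. Take the fibre of the equivalence $\rho$ of Theorem \ref{univ} over this functor. We find that restriction identifies the exact functors $\Tt \to \Dd$ vanishing on $\Pp$ with the exact functors $\Ii \to \Dd$ vanishing on $\Cc$. Since $\Dd$ is arbitrary, the Yoneda lemma concludes.
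\end{proof}

\begin{rmq}\label{inverse}
The inverse is explicit. It is induced by the right Kan extension of the projection $\Ii \to \Ii/\Cc$. By exactness, it sends an elementary Tate object to the class of $X^i$, for any lattice.
\end{rmq}

We use the localisation theorem \cite[\S 9]{bgt}, in the universe $\VV$: for $\Aa \subset \Bb$ as above, $\KK(\Aa) \to \KK(\Bb) \to \KK(\Bb/\Aa)$ is a cofibre sequence of spectra. It implies that $\KK$ preserves finite products, and hence sends direct sums of exact functors to sums of maps.

\begin{cor}\label{deloop}
There is an equivalence $\KK(\Tt) \simeq \Sigma\KK(\Cc)$, natural in $\Cc$.
\end{cor}

\begin{proof}
The exact endofunctors $x \mapsto \bigoplus_{\mathbb N} x$ of $\Ii$ and $x \mapsto \prod_{\mathbb N} x$ of $\Pp$ both satisfy $S \simeq \id \oplus\, S$. Hence $\KK(S) = \id + \KK(S)$, and $\KK(\Ii) \simeq 0 \simeq \KK(\Pp)$. Localisation and Proposition \ref{quotients} now give natural equivalences
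\[
\KK(\Tt) \xrightarrow{\ \sim\ } \KK(\Tt/\Pp) \xleftarrow{\ \sim\ } \KK(\Ii/\Cc) \xrightarrow{\ \sim\ } \Sigma\KK(\Cc). \qedhere
\]
\end{proof}

\begin{rmq}
Only the localisation property of $\KK$ was used. The corollary therefore holds for any functor to a stable category which sends Verdier sequences to cofibre sequences.
\end{rmq}

\section{An application: determinants of Tate complexes}

We end with the deduction of \cite[Theorem 5]{hen} from the delooping, following that paper. Let $k$ be a field and let $\mathrm K$ denote the connective K-theory space. We consider the prestacks on simplicial commutative $k$-algebras
\[
\mathrm K^{\Perf} \colon A \mapsto \mathrm K(\Perf(A)), \qquad \mathrm K^{\Tate} \colon A \mapsto \mathrm K(\Tate(\Perf(A))).
\]
Two further results are needed. The map $\KK_{-1}(A) \to \KK_{-1}(\pi_0 A)$ is an isomorphism \cite[Theorem 9.53]{bgt}. For an ordinary commutative ring, every class in $\KK_{-1}$ vanishes on some Nisnevich cover \cite[Theorem 3.7]{drinfeld}.

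\begin{thm}[Hennion]
Let $G$ be a group object in derived stacks for the étale topology. Every morphism of group objects $\chi \colon \mathrm K^{\Perf} \to G$ induces a morphism $\mathrm K^{\Tate} \to \mathrm BG$.
\end{thm}

\begin{proof}
On idempotent complete categories we have $\mathrm K = \Omega^\infty\KK$. Corollary \ref{deloop} thus gives $\mathrm K^{\Tate}(A) \simeq \Omega^\infty\Sigma\KK(A)$. The base component of this space is $\mathrm{BK}^{\Perf}(A)$, and its set of components is $\KK_{-1}(A)$. Étale covers of $\pi_0 A$ lift to $A$, so the two results above show that the monomorphism $\mathrm{BK}^{\Perf} \to \mathrm K^{\Tate}$ is locally surjective. It becomes an equivalence after stackification, and $\mathrm B\chi$ therefore extends to $\mathrm K^{\Tate}$.
\end{proof}

Taking for $\chi$ the determinant $\mathrm K^{\Perf} \to \mathrm B\mathbb G_m$ yields a map $\mathrm K^{\Tate} \to \mathrm K(\mathbb G_m,2)$. This attaches a class in $\mathrm H^2(X,\mathcal O_X^\times)$ to each Tate complex on a derived stack $X$.

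\end{document}
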